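# Frequency ratios of bound orbits in Kerr spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** The three fundamental frequencies of a bound geodesic in Kerr spacetime can be calculated from Schmidt's quadratures or from closed forms derived since. These formulas do not show which frequencies actually occur, or what a given set of them implies about the black hole. In this article, both questions are answered for the two ratios of the frequencies. The radial and polar motions are reduced to two levels of one quartic potential, whose critical values provide global coordinates on the set of stable bound orbits. It is proved that, at fixed periapsis advance, the nodal precession increases strictly with the spin, with an invariant eccentricity and with an invariant cosine of the inclination. This yields the exact range of the frequency ratios for every spin $0<a\le M$. It also yields sharp bounds on the spin which require no knowledge of the shape of the orbit, and the spin thresholds for resonances and closed orbits.

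## 1. Introduction

A Newtonian orbit around a point mass has a single frequency, because its radial, polar and azimuthal motions all have the same period. In Kerr spacetime this degeneracy is lifted. Starting from Carter's separation of the Hamilton–Jacobi equation [1], Schmidt [2] showed that a bound orbit has three invariant frequencies $\omega_r$, $\omega_\theta$, $\omega_\phi$ and expressed them by quadratures. Mino's time parameter [3] simplified their calculation [4], and Fujita and Hikida [5] reduced them to complete elliptic integrals. The two combinations

$$
\rho=\frac{\omega_\theta}{\omega_r},\qquad \nu=\frac{\omega_\phi}{\omega_\theta}-\operatorname{sgn}L_z \tag{1}
$$

are independent of the mass of the black hole, of the choice between proper and coordinate time, and of any overall redshift. The periapsis advances by $2\pi(\rho-1)$ per radial cycle and the node by $2\pi\nu$ per polar cycle.

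Much less is known about the inverse problem. For circular equatorial orbits, Ingram and Motta [6] solved explicitly for the mass and spin in terms of the three frequencies. Rana and Mangalam [7] treated eccentric and inclined orbits numerically, for selected values of Carter's constant. Levin, Perez-Giz and Grossman [8, 9] described the range of a single frequency ratio on the basis of an observed monotonicity, and Brink, Geyer and Hinderer [10] located the surfaces on which $\rho$ is rational. Warburton, Barack and Sago [11] found distinct orbits with identical coordinate-time frequencies, so that a simple global structure cannot be taken for granted. To our knowledge, the joint range of $\rho$ and $\nu$ has not been determined, and no sharp bounds on the spin are known which hold for arbitrary orbits.

In this article we construct an eccentricity $\hat e\in[0,1]$ and an inclination cosine $\hat x\in[-1,1]$ such that $(a,\rho,\hat x,\hat e)$ are global coordinates on the set of orbits. We then prove that $\nu$ increases strictly in each of the four. The range of the ratios and the bounds on the spin follow in section 4. No expansion or numerical calculation enters the proofs.

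## 2. Dynamical equations and the quartic potential

We set the masses of the black hole and of the particle equal to one and assume $0<a\le1$. With $z=\cos\theta$ and a dot for the derivative with respect to Mino time, the equations of motion are [1, 3]

$$
\begin{aligned}
\dot r^2&=R=P^2-\Delta(r^2+K),\\
\dot z^2&=(1-z^2)\left[Q-a^2(1-E^2)z^2\right]-L_z^2z^2,\\
\dot\phi&=\frac{aP}{\Delta}-aE+\frac{L_z}{1-z^2},
\end{aligned}\tag{2}
$$

where $\Delta=r^2-2r+a^2$, $\ell=L_z-aE$, $P=Er^2-a\ell$ and $K=Q+\ell^2$. The zeros of $\Delta$ are the horizons $r_\pm$.

A *stable bound orbit* is a set of constants with $E^2<1$ and $Q\ge0$ for which $\{R\ge0\}$ has a connected component beyond $r_+$, with $P>0$ on it (motion towards the future). Since $R(r_+)\ge0$, there is also an inner component. The outer one is therefore bounded by simple turning points or is a stable spherical orbit. For $K=0$ there is no outer component, so $K>0$. We call an orbit prograde, polar or retrograde according to whether $L_z$ is positive, zero or negative.

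Let $\Upsilon_r$ and $\Upsilon_\theta$ be the angular frequencies of $r$ and $z$ in Mino time, and let $\Upsilon_\phi$ be the mean of $\dot\phi$. They differ from the $\omega_k$ by a common factor [2, 4] and may replace them in (1). For spherical, equatorial and polar orbits, $\rho$ and $\nu$ are defined as limits.

In place of $r$ we use the variable

$$
s=\frac{P+\dot r}{r^2+K}=\frac{\Delta}{P-\dot r}, \tag{3}
$$

which is minus the reciprocal of the radial momentum in ingoing Kerr coordinates. The radial equation becomes

$$
(r^2+K)s^2-2Ps+\Delta\;\equiv\;A(s)r^2-2r+B(s)=0, \tag{4}
$$

with

$$
A=s^2-2Es+1,\qquad B=Qs^2+(a+\ell s)^2 .
$$

Differentiating (4) along the orbit gives $\dot s=1-Ar$, and hence

$$
\dot s^2=1-g(s),\qquad g=AB. \tag{5}
$$

The quartic $g$ is non-negative, its leading coefficient is $K$, and $g(0)=a^2$.

Let us translate the condition for a stable bound orbit into a condition on $g$. The coefficients $r^2+K$ and $A$ in (4) are positive, and the two discriminants are proportional to $R$ and $1-g$. The components of the curve (4) therefore correspond one-to-one to those of $\{R\ge0\}$, and also to those of $\{g\le1\}$. One component contains the points $(r_\pm,0)$. Outside the horizon $s$ has the sign of $P$, so we need a second component which lies at $s>0$ and at larger $r$.

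A second component at $s>0$ exists if and only if $g$ has three critical points $s_1<s_2<s_3$ with

$$
s_2>0,\qquad g_3\le 1<g_2,\qquad\text{where } g_j=g(s_j). \tag{6}
$$

In this case $g_1\le a^2$. The component containing $s_j$ ($j=1,3$) covers the radius $1/A(s_j)$. Thus the second component lies at larger $r$ exactly when $A(s_3)<A(s_1)$. All zeros of $g'$ lie between the vertices of the parabolas $A$ and $B$, so this means that $A$ has the larger vertex. In particular, $s_3\le E$.

Conversely, let $g\ge0$ be any quartic with $g(0)=a^2$ which satisfies (6). It factorises into two non-negative quadratics, and we call the one with the larger vertex $A$. After a unique positive rescaling of $s$, the factors take the form given in (4), with $0<E\le1$ and $Q\ge0$. *The stable bound orbits are thus in one-to-one correspondence with these quartics, taken up to rescaling of $s$*, provided that we add the parabolic orbits $E=1$ as a boundary.

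The orbit is spherical if and only if $g_3=1$, parabolic if and only if $g_3=0$, and equatorial if and only if $g_1=0$. We therefore define

$$
\hat e=\sqrt{1-g_3},\qquad \hat x=-\operatorname{sgn}(s_1)\sqrt{1-g_1/a^2}. \tag{7}
$$

For equatorial orbits $s_1=-a/\ell<E$. It follows that $L_z>0$ at $\hat x=1$ and $L_z<0$ at $\hat x=-1$.

That a polynomial is determined by its critical values is classical [12], and for a quartic it is easily verified. With $u=s_2-s_1$ and $v=s_3-s_2$, we have

$$
g_2-g_1=\tfrac13Ku^3(u+2v),\qquad g_2-g_3=\tfrac13Kv^3(v+2u).
$$

The quotient of these expressions increases from $0$ to $\infty$ with $u/v$. Hence the $g_j$ determine $g$ up to an increasing affine substitution. The origin is then fixed by $g(0)=a^2$, $s_2>0$ and the sign of $s_1$. For each spin, $(\hat x,\hat e,g_2)\in[-1,1]\times[0,1]\times(1,\infty)$ are thus global coordinates.

## 3. The ratios of the fundamental frequencies

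For $\varepsilon<g_2$ we define

$$
I(\varepsilon)=\frac1{2\pi i}\int\frac{ds}{\sqrt{g-\varepsilon}},\qquad
J(\varepsilon)=\frac1{2\pi i}\int\frac{ds}{s\sqrt{g-\varepsilon}}, \tag{8}
$$

where the integrals run upwards along the line $s=s_2+i\eta$. Writing $g_j''=g''(s_j)$, we have on this line

$$
\operatorname{Re}g=g_2+\tfrac12|g_2''|\eta^2+K\eta^4 . \tag{9}
$$

We may therefore take the principal square root. Then $I>0$, and both integrals depend smoothly on the coefficients of $g$.

For $\varepsilon=1$, closing the contour to the right gives integrals over the motion (5). Thus $I(1)=1/\Upsilon_r$ and $J(1)/I(1)=\overline{s^{-1}}$, where the bar denotes the mean over Mino time. By (3), the latter equals the mean of $P/\Delta$. The polar motion is described by the same integrals at $\varepsilon=0$, as is shown in appendix A:

$$
I(0)=\frac1{\Upsilon_\theta},\qquad
\frac{L_z}{\Upsilon_\theta}\,\overline{(1-z^2)^{-1}}=\operatorname{sgn}L_z-aJ(0)+aEI(0). \tag{10}
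$$

Averaging the last of equations (2), we obtain

$$
\rho=\frac{I(1)}{I(0)},\qquad \nu=a\left[\frac{J(1)}{\rho}-J(0)\right]. \tag{11}
$$

Both expressions are invariant under rescaling of $s$. The first is also invariant under translations, so $\rho$ depends on $g_1,g_2,g_3$ only.

In order to determine signs, we move the contour to the curve through $s_2$ on which $g$ is real and at least $g_2$. Its upper half $s=\sigma+i\eta$ is parametrised by $y=g(s)\in[g_2,\infty)$, and $\sigma$ lies between $s_2$ and $(s_1+s_2+s_3)/3$. On this curve we define the mean value

$$
\langle F\rangle_\varepsilon=\frac1{2\pi I(\varepsilon)}\int_{g_2}^\infty F\,\frac{\eta\,dy}{(y-\varepsilon)^{3/2}}, \tag{12}
$$

which has a positive weight and satisfies $\langle1\rangle_\varepsilon=1$. If $f=O(s^4)$ is a real rational function whose only possible finite pole is $s=0$, then

$$
\frac1{2\pi i}\int\frac{f\,ds}{(g-\varepsilon)^{3/2}}=2I(\varepsilon)\left\langle\frac1\eta\operatorname{Im}\frac f{g'}\right\rangle_\varepsilon . \tag{13}
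$$

These properties are derived in appendix B. It is also shown there that the quantities

$$
k_j(\varepsilon)=\left\langle|s-s_j|^{-2}\right\rangle_\varepsilon,\qquad
c_j=\frac{k_j(1)-k_j(0)}{g_j''},\qquad d_j=g_j\,[k_j(1)-k_j(0)] \tag{14}
$$

satisfy

$$
c_1,c_3>0>c_2,\qquad d_2>d_1,d_3\ge0,\qquad d_3-d_1=k_3(1)-k_1(1). \tag{15}
$$

Now let the orbit and the spin vary. Every variation has the form $\delta g=\kappa g+sh$, where $\kappa=2\,\delta a/a$ and $h$ is a cubic. From (8),

$$
\delta(aI)=-\frac a{4\pi i}\int\frac{(sh+\kappa\varepsilon)\,ds}{(g-\varepsilon)^{3/2}},\qquad
\delta(aJ)=-\frac a{4\pi i}\int\frac{(h+\kappa\varepsilon/s)\,ds}{(g-\varepsilon)^{3/2}} .
$$

We apply (13) and expand $sh/g'$ and $h/g'$ in partial fractions, using $\eta^{-1}\operatorname{Im}(s-s_j)^{-1}=-|s-s_j|^{-2}$. The polynomial part of $sh/g'$ adds to $\delta\ln I$ a term independent of $\varepsilon$, which cancels in $\rho$. With $h_j=h(s_j)$, the result is

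$$
\delta\ln\rho=\sum_jc_js_jh_j-\kappa\left\langle\frac1\eta\operatorname{Im}\frac1{g'}\right\rangle_1, \tag{16}
$$

$$
\frac{\delta\nu}{aI(0)}=\sum_jc_jh_j-\kappa\left\langle\frac1\eta\operatorname{Im}\frac1{sg'}\right\rangle_1-\overline{s^{-1}}\,\delta\ln\rho . \tag{17}
$$

Since $\delta g_j=\kappa g_j+s_jh_j$, equation (16) shows that $\partial\ln\rho/\partial g_2=c_2<0$. To find the limits of $\rho$ at fixed $g_1$ and $g_3$, we normalise $K=1$ and $s_2=0$. By (9), the integrands of $I(0)$ and $I(1)$ have arguments in $(-\pi/4,\pi/4)$.

- As $g_2\to\infty$, the quotient of the integrands tends to one uniformly, so $\rho\to1$.
- As $g_2\to1$, the coefficients of $g$ remain bounded, and so does $I(0)$ by (9). The estimate $|g-1|\le g_2-1+\mathrm{const}\cdot\eta^2$ for $|\eta|\le1$ shows that $I(1)$ diverges, so $\rho\to\infty$.

Hence $\rho\in(1,\infty)$ may replace $g_2$ as a coordinate.

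The same coefficients $c_j$ appear in (16) and (17). We eliminate $h_2$ between these equations and substitute the relations

$$
s_1h_1=-2a^2\hat x\,\delta\hat x,\qquad s_3h_3=-\delta(\hat e^2)-\kappa g_3,
$$

which follow from (7). This gives

$$
\frac{\delta\nu}{aI(0)}=C_\rho\,\delta\ln\rho+C_x\,\delta\hat x+C_e\,\delta(\hat e^2)+C_a\,\frac{2\,\delta a}a, \tag{18}
$$

where

$$
C_\rho=\frac1{s_2}-\overline{s^{-1}},\qquad
C_x=-2a^2c_1\frac{\hat x}{s_1}\left(1-\frac{s_1}{s_2}\right),\qquad
C_e=c_3\left(\frac1{s_2}-\frac1{s_3}\right), \tag{19}
$$

$$
C_a=\left\langle\frac1\eta\operatorname{Im}\frac{s-s_2}{s_2\,s\,g'}\right\rangle_1+g_3C_e .
$$

The coefficient $C_\rho$ is positive because $s>s_2>0$ along the orbit. The coefficients $C_x$ and $C_e$ are positive by (15). Here $-\hat x/s_1$ is positive and has the limit $\sqrt{g''(0)/2}\,/a$ at $s_1=0$.

In $C_a$ we insert $g'=4K\prod_j(s-s_j)$ and use (15) in the form

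$$
g_3C_e=\frac{d_1+k_3(1)-k_1(1)}{4Ks_2s_3(s_3-s_1)},\qquad
\frac{k_3(1)-k_1(1)}{s_3-s_1}=-\left\langle\frac1\eta\operatorname{Im}\frac1{(s-s_1)(s-s_3)}\right\rangle_1 .
$$

The two rational functions combine to $-1/[s(s-s_1)]$, and we find

$$
4Ks_2s_3\,C_a=\left\langle\frac{2\sigma-s_1}{|s|^2|s-s_1|^2}\right\rangle_1+\frac{d_1}{s_3-s_1}. \tag{20}
$$

Both $2s_2-s_1$ and $\tfrac23(s_1+s_2+s_3)-s_1$ are positive, so $2\sigma-s_1>0$ on the whole contour. Thus $C_a>0$.

Finally, let $a\to0$ at fixed $(\rho,\hat x,\hat e)$. The quartic converges to one with $s_1=0<s_2$ and $g_2>1$, so the bracket in (11) remains bounded and $\nu\to0$. We have proved our main result.

> *The parameters $(a,\rho,\hat x,\hat e)$ map the stable bound orbits of all rotating Kerr black holes homeomorphically onto $(0,1]\times(1,\infty)\times[-1,1]\times[0,1)$. On this set, and on its parabolic boundary $\hat e=1$, the nodal precession $\nu$ is positive and strictly increasing in each of the four parameters.*

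## 4. Limiting cases and the range of the ratios

At fixed $a$ and $\rho$, the orbits fill a rectangle in the $(\hat x,\hat e)$-plane, and $\nu$ takes its extreme values at two opposite corners. All stable bound orbits are therefore controlled by a few limiting ones.

### 4.1. Equatorial orbits

Let $\nu_-(a,\rho)$ be the value of $\nu$ on the retrograde circular equatorial orbit $(\hat x,\hat e)=(-1,0)$. Let $\nu_+(a,\rho)$ be its value on the prograde parabolic equatorial orbit $(\hat x,\hat e)=(1,1)$. By the main result, *a stable bound orbit with the ratios $\rho$ and $\nu$ exists at spin $a$ if and only if*

$$
\rho>1,\qquad \nu_-(a,\rho)\le\nu<\nu_+(a,\rho). \tag{21}
$$

The lower bound is given by the known epicyclic frequencies (see [6]). For the stable orbit of radius $r$,

$$
\frac1{(1-\nu_-)^2}=1+\frac{4a}{r^{3/2}}+\frac{3a^2}{r^2},\qquad
\frac1{\rho^2(1-\nu_-)^2}=1-\frac6r-\frac{8a}{r^{3/2}}-\frac{3a^2}{r^2}. \tag{22}
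$$

For the upper bound, $g=(1-s)^2(a+\ell s)^2$. An affine substitution turns this into $(1-\zeta^2)^2/m^2$ with $0<m<1$, and moves the origin to $\zeta=-b$, where $b=\sqrt{1-am}$. Residues give $I(0)=m/2$ and $J(0)=I(0)/(1+b)$. Putting $\zeta=\sqrt{1-m\cos\psi}$ in the integrals at $\varepsilon=1$, we obtain from (11)

$$
\rho=\frac1\pi\int_0^\pi\frac{d\psi}\zeta,\qquad
\nu_+=\frac{1-b}{2\pi\rho}\int_0^\pi\frac{(1-\zeta)\,d\psi}{\zeta(\zeta+b)} . \tag{23}
$$

The first equation determines $m$ from $\rho$, independently of the spin.

### 4.2. Polar orbits

To pass from $\nu$ to $\omega_\phi/\omega_\theta$, we need to know where $L_z$ changes sign. It is shown in appendix C that, at fixed $a$ and $\rho$, the polar orbits form a single graph $\hat x=\hat x_0(\hat e)$ over $0\le\hat e\le1$, and that $\nu$ increases strictly with $\hat e$ along it. The prograde orbits are those with $\hat x>\hat x_0(\hat e)$.

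Let $\nu_0(a,\rho)$ and $\nu_1(a,\rho)$ be the values of (11) on the spherical and on the parabolic polar orbit, respectively. Comparing any orbit with the polar orbit of the same $\hat e$, we find

$$
\begin{aligned}
\text{retrograde orbits:}\quad&\nu_-\le\nu<\nu_1,\\
\text{polar orbits:}\quad&\nu_0\le\nu<\nu_1,\\
\text{prograde orbits:}\quad&\nu_0<\nu<\nu_+ .
\end{aligned}\tag{24}
$$

Each of the three sets of orbits is connected and has the two limiting orbits in its closure. Every value allowed by (24) is therefore attained, and *(24) describes exactly the set of ratios $\omega_r:\omega_\theta:\omega_\phi$ which occur at spin $a$.*

### 4.3. Determination of the spin

Suppose that $\rho>1$ and $\nu>0$ are given and nothing else is known about the orbit. Both $\nu_\pm$ increase strictly with $a$, starting from zero. If $\nu\ge\nu_+(1,\rho)$, no Kerr black hole has such an orbit. Otherwise *the compatible spins are exactly those with*

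$$
a_{\min}<a\le a_{\max}, \tag{25}
$$

where $a_{\min}$ is the unique solution of $\nu_+(a,\rho)=\nu$. If $\nu>\nu_-(1,\rho)$, then $a_{\max}=1$. Otherwise $a_{\max}$ follows from (22). In terms of $\xi=(1+ar^{-1/2})^{-1}$, elimination of $r$ gives

$$
a_{\max}=(1-\nu)\,\frac{1-\xi}{\xi^2}\sqrt{\frac6{1-\rho^{-2}}},\qquad
\xi=\sqrt{4-\frac{6\nu(2-\nu)}{1-\rho^{-2}}}-1 . \tag{26}
$$

This inversion of the circular frequencies is of the kind carried out in [6]. What is new is that it bounds the spin for every orbit.

For any assumed shape $(\hat x,\hat e)$ there is at most one compatible spin. The dimensionless orbit is then known, and any one of the frequencies, in physical units, gives the mass. The unique solution for circular orbits thus extends to orbits of arbitrary shape. Moreover, the inferred spin decreases strictly with $\hat e$ and with $\hat x$. Relative to a prograde circular model, eccentricity always lowers it and inclination always raises it.

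### 4.4. Resonances and closed orbits

A resonance $n_r\omega_r+n_\theta\omega_\theta+n_\phi\omega_\phi=0$ occurs at spin $a$ if and only if the curve $n_r/\rho+n_\theta+n_\phi(\nu\pm1)=0$ meets the prograde or the retrograde region in (24), respectively.

An eccentric inclined orbit is closed in space when $\rho$ and $\nu$ are both rational. Such winding numbers occur exactly when they satisfy (21). Since $\nu$ increases in both $\hat x$ and $\hat e$, the orbits with given $(a,\rho,\nu)$ form a single arc along which $\hat x$ decreases as $\hat e$ increases. The arc shrinks to a point for $\nu=\nu_-$. This extends the classification of periodic orbits in [8, 9] to closure in all three coordinates.

By (23), $2\nu_+/(1-b)$ is the mean of $(1-\zeta)/(\zeta+b)$ with the weight $1/\zeta$. It is therefore less than $1/b$. As $b\ge\sqrt{1-a}$, every stable bound orbit satisfies

$$
\nu<\frac12\left(\frac1{\sqrt{1-a}}-1\right). \tag{27}
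$$

For $m\to1$ the weight concentrates at $\zeta=0$ and this bound is approached, while $\nu_+\to0$ for $m\to0$. By continuity, prograde orbits attain all positive values below the bound.

Consequently, a ratio $\omega_\phi/\omega_\theta=n>1$ occurs on some stable bound orbit if and only if $a>1-(2n-1)^{-2}$. The $3:2$ resonance between azimuthal and polar motion exists exactly for $a>3/4$, and the $2:1$ resonance exactly for $a>8/9$.

### 4.5. Keplerian orbits

For distant orbits with total angular momentum $L$, we have $K\simeq L^2$, $g_3\simeq L^2(1-E^2)$ and $g_1\simeq a^2Q/L^2$. Hence $\hat e$ and $\hat x$ tend to the Keplerian eccentricity and to $L_z/L$. Expanding (22) and (23) in $\beta=(\rho-1)/3$ gives

$$
\nu_\pm=2a\beta^{3/2}\left[1\pm\tfrac94a\beta^{1/2}+O(\beta)\right]. \tag{28}
$$

The leading term is the Lense–Thirring precession. The interval (25) therefore contracts to the familiar weak-field estimate of the spin, with a relative half-width of $\tfrac94a\beta^{1/2}$ to leading order.

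## 5. Conclusion

The ratios of the fundamental frequencies have a simple global structure, which is not apparent in terms of the usual orbital elements. With the periapsis advance as one coordinate, the nodal precession is monotonic in every direction, up to the separatrix and up to extremal spin. The possible ratios are given exactly by (24). The two precession angles confine the spin to the sharp interval (25), whatever the eccentricity and inclination. These statements apply wherever three measured frequencies can be identified with those of a single geodesic.

Two questions remain open. We have not determined the range of the overall scale of the frequencies, where the pairing found in [11] enters. Also, if the sense of rotation is known, (24) gives an exact criterion for the spin which is stronger than (25). We have not shown that $\nu_0$ and $\nu_1$ are monotonic in $a$, and so do not claim that this smaller set of spins is an interval.

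## Appendix A. Calculation of the polar integrals

We assume $L_z\ne0$, $Q>0$ and $E<1$. Equation (11) then extends to the remaining cases by continuity. Let $\alpha=a\sqrt{1-E^2}$ and

$$
w=-\frac{L_z+i\dot z}{1-z^2}.
$$

By (2), $z^2(w^2+\alpha^2)=(w+L_z)^2+Q$. Differentiation gives $\dot w=iz(w^2+\alpha^2)$, so that

$$
\dot w^2=-H(w),\qquad H=(w^2+\alpha^2)\left[(w+L_z)^2+Q\right].
$$

During one polar period, $w$ runs back and forth along a simple arc joining the zeros $-L_z\pm i\sqrt Q$. Since $\operatorname{Re}w=-L_z/(1-z^2)$, this arc does not meet the segment $[-i\alpha,i\alpha]$.

Take the branch $\sqrt H\sim w^2$ outside the arc and the segment. For $n=0,1$, let $\mathcal A_n$ and $\mathcal S_n$ be the integrals of $w^n\,dw/(2\pi i\sqrt H)$ counterclockwise around the arc and the segment, respectively. The residues at infinity give

$$
\mathcal A_0+\mathcal S_0=0,\qquad \mathcal A_1+\mathcal S_1=1 .
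$$

The branch of $\sqrt{(w+L_z)^2+Q}$ which is cut along the arc and behaves like $w$ at infinity has the sign of $L_z$ at $w=0$. Hence $\mathcal S_n=\operatorname{sgn}(L_z)\,\mathcal I_n$, where

$$
\mathcal I_n=\frac1\pi\int_0^\pi\frac{w^n\,d\psi}{\sqrt{(w+L_z)^2+Q}},\qquad w=i\alpha\cos\psi,
$$

with the principal root. In particular $\mathcal I_0>0$.

On the other hand, $\mathcal A_n=\pm\overline{w^n}/\Upsilon_\theta$ with a common sign, and the case $n=0$ shows that this sign is $-\operatorname{sgn}L_z$. As $\overline w=-L_z\overline{(1-z^2)^{-1}}$, we obtain

$$
\frac1{\Upsilon_\theta}=\mathcal I_0,\qquad
\frac{L_z}{\Upsilon_\theta}\overline{(1-z^2)^{-1}}=\operatorname{sgn}L_z-\mathcal I_1 . \tag{A.1}
$$

Finally, the substitution $w=a(1/s-E)$ gives $g=s^4H/a^2$ and $ds/\sqrt g=\pm dw/\sqrt H$. The zeros of $A$ lie to the right of the line $\operatorname{Re}s=s_2$ and those of $B$ to its left. The line is therefore mapped to a circle which encloses the segment $[-i\alpha,i\alpha]$ and no other zero of $H$. Contracting the circle onto the segment gives

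$$
I(0)=\mathcal I_0,\qquad aJ(0)-aEI(0)=\mathcal I_1,
$$

the common sign being fixed by $I(0)>0$. Together with (A.1), this proves (10).

## Appendix B. Determination of the signs

Monotonicity of ratios of elliptic integrals is commonly studied through Picard–Fuchs equations (see, for example, [13]). Here a direct argument on a steepest-descent contour suffices.

By an affine substitution we may assume

$$
g=s^4-2ps^2+4qs+\mathrm{const},\qquad q\ge0 .
$$

The substitution multiplies all $k_j$ by one positive factor and may interchange the labels 1 and 3. Neither affects (15). In this form $0\le s_2<s_3$ and $s_1=-s_2-s_3$, and

$$
\operatorname{Im}g(\sigma+i\eta)=4\eta\left(\sigma^3-p\sigma+q-\eta^2\sigma\right).
$$

On $[0,s_2]$ the cubic $\sigma^3-p\sigma+q$ decreases from $q$ to $0$. The bracket therefore has exactly one zero $\sigma(\eta)$ in this interval, and $\sigma(\eta)$ is non-increasing for $\eta\ge0$. This defines the contour. Since $g$ has no non-real critical point, it increases along the contour from $g_2$ to infinity.

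Between the contour and the line $\sigma=s_2$ we have $\operatorname{Im}g\ne0$, and both meet the real axis only at $s_2$. The path of integration may therefore be moved. One integration by parts gives

$$
I(\varepsilon)=\frac1\pi\int_0^\infty\frac{d\eta}{\sqrt{y-\varepsilon}}=\frac1{2\pi}\int_{g_2}^\infty\frac{\eta\,dy}{(y-\varepsilon)^{3/2}},
$$

which is the normalisation of (12). Equation (13) follows from $ds=dy/g'$ and the symmetry under complex conjugation.

For $j=2,3$ we have $\sigma\le s_j$, so that $|s-s_j|$ increases strictly along the contour. The mean $k_2$ converges because $\eta\sim\mathrm{const}\cdot(y-g_2)^{1/2}$ at the lower limit. Differentiating (12), we get

$$
k_j'(\varepsilon)=\frac32\left[\left\langle\frac{|s-s_j|^{-2}}{y-\varepsilon}\right\rangle_\varepsilon-k_j(\varepsilon)\left\langle\frac1{y-\varepsilon}\right\rangle_\varepsilon\right]>0\qquad(j=2,3), \tag{B.1}
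$$

because the bracket is the covariance of two strictly decreasing functions of $y$. Furthermore, $\sigma$ is closer to $s_2$ than to $s_1$ or $s_3$, and so

$$
k_2(\varepsilon)>k_1(\varepsilon),\qquad k_2(\varepsilon)>k_3(\varepsilon). \tag{B.2}
$$

It remains to treat $k_1$. Direct differentiation shows that

$$
\frac d{ds}\,\frac{g-g_j}{(s-s_j)\sqrt{g-\varepsilon}}=\frac{s^2-s_j^2}{\sqrt{g-\varepsilon}}+\frac{(g_j-\varepsilon)\,g'}{2(s-s_j)(g-\varepsilon)^{3/2}} .
$$

We subtract these identities for two values of $j$ and integrate. The difference of the functions under the derivative tends to the same constant at both ends of the contour, so there is no boundary term. By (13), it follows that

$$
s_j^2+(g_j-\varepsilon)\,k_j(\varepsilon)\quad\text{is independent of }j. \tag{B.3}
$$

We apply this for $j=1,3$ and eliminate $s_3^2-s_1^2$ by means of the case $\varepsilon=g_1$. The result is

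$$
k_1(\varepsilon)-k_3(g_1)=(\varepsilon-g_3)\,\frac{k_3(\varepsilon)-k_3(g_1)}{\varepsilon-g_1},
$$

where the quotient is read as a derivative at $\varepsilon=g_1$. The quotient is positive by (B.1). Since $0\le g_3\le1$, we have $k_1(0)\le k_3(g_1)\le k_1(1)$, and at least one of these inequalities is strict.

Thus $k_j(1)>k_j(0)$ for all three $j$. This gives the signs of the $c_j$ and shows that $d_j\ge0$. Subtracting (B.3) at $\varepsilon=0$ from (B.3) at $\varepsilon=1$ shows that $d_j-k_j(1)$ is independent of $j$. Together with (B.2), this proves the remaining statements in (15).

## Appendix C. The family of polar orbits

Let the spin be fixed. For $L_z=0$ we have $B=Ks^2-2a^2Es+a^2$. Its vertex $a^2E/K$ is positive and smaller than $E$. Hence $K>a^2$, $Q>0$ and $0<s_1<s_2<s_3\le E$, so that $-1<\hat x<0$.

The condition $L_z=0$ is equivalent to $A'(0)/A(0)=B'(0)/B(0)$. As $A$ and $B$ have no common zero, it defines a smooth hypersurface in the space of quartics. Two variations preserve it:

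- The variation $\delta A=s^2$, $\delta B=0$. Here $h=sB$ and $h_j=g_jf_j$, where $f_j=s_j/A(s_j)$.
- The variation $\delta A=s(sA'-2A)$, $\delta B=s(sB'-2B)$. Here $h=sg'-4g$ and $h_j=-4g_j$.

At $E=1$ the number $f_3$ is infinite, but it enters only through $g_3f_3=s_3B(s_3)$ and $d_3f_3$, which remain finite.

Let $W_j=-c_jg_j=-d_j/g_j''$. Using $\sum_js_j/g_j''=0$ and (15), we find

$$
S=\sum_jW_js_j=\sum_{j=1,3}\frac{(d_2-d_j)s_j}{g_j''}>0 .
$$

By (16), the second variation changes $\ln\rho$ by $4S\ne0$. The polar orbits with given $\rho$ therefore form a smooth curve. Its tangent is the combination of the two variations with

$$
h_j=g_j(f_j-f_*),\qquad f_*=\frac1S\sum_jW_js_jf_j .
$$

Along this tangent,

$$
\delta g_3=s_3h_3=\frac{s_3B(s_3)\,[d_2F(s_2)-d_1F(s_1)]}{4K(s_2-s_1)S},\qquad F(s)=\frac{s(1-s_3s)}{A(s)} .
$$

The coefficients of $g'$ give

$$
s_1s_2+s_1s_3+s_2s_3=\frac{K+a^2+4a^2E^2}{2K},\qquad s_1s_2s_3=\frac{a^2E}K .
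$$

Consequently,

$$
\frac{A(s_1)A(s_2)\,[F(s_2)-F(s_1)]}{s_2-s_1}=1-s_1s_2-s_1s_3-s_2s_3+2Es_1s_2s_3=\frac{K-a^2}{2K}>0 .
$$

As $F(s_1)>0$ and $d_2>d_1$, we conclude that $\delta g_3>0$.

By (17), the change of $\nu$ along the same tangent is

$$
\delta\nu=\frac{aI(0)}S\sum_{j<k}W_jW_k(s_k-s_j)(f_k-f_j).
$$

Inserting the values of $g_j''$, this becomes a negative multiple of

$$
d_1(d_2-d_3)(f_2-f_1)+d_3(d_2-d_1)(f_3-f_2).
$$

The function $s/A(s)$ increases on $(0,1)$, and $d_1>0$ because $Q>0$. The last expression is thus positive by (15), and $\delta\nu<0$. Since $g_3=1-\hat e^2$, the precession $\nu$ increases strictly with $\hat e$.

In the closed rectangle of orbits with given $\rho$, the polar orbits form a compact set which avoids the sides $\hat x=\pm1$ and is locally a graph over $\hat e$. This set therefore consists of finitely many disjoint graphs over the whole interval $0\le\hat e\le1$. There is at least one, because $L_z$ has opposite signs at $\hat x=\pm1$.

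To see that there is only one, consider $\hat e=1$, where

$$
g=(1-s)^2\left[Qs^2+a^2(1-s)^2\right].
$$

The maximum of $g$ on $(0,1)$ increases with $Q$, so the values of $Q$ allowed by (6) form an interval. The second variation above preserves the double zero of $A$ and is thus tangent to this family. Since $S\neq0$, the ratio $\rho$ is strictly monotonic in $Q$, and each value of $\rho$ belongs to at most one parabolic polar orbit. This proves the statements used in section 4.2.
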